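\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ee}{\mathbf e}
\newcommand{\area}{\operatorname{area}}
\newcommand{\entropy}{\operatorname{entropy}}
\newcommand{\mcd}{\operatorname{mcd}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\flux}{\operatorname{flux}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Entropy of Translators]{The Divergence Theorem and the Entropy of Translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White proved that a compact translator with horizontal boundary has entropy at most the sum of the boundary's entropy and its maximal cone density. This paper derives his inequality from the divergence theorem and two substitutions in one-variable integrals. The same argument allows flat boundary pieces with arbitrary tilt.
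\end{abstract}

\maketitle

\section{Introduction}

Huisken's monotonicity formula~\cite[\S3]{Hui} lets one estimate the Gaussian areas of a closed surface in a mean curvature flow by looking at its past. A translator is congruent to each of its past positions, so for translators such estimates are statements about a single surface. If that surface is compact, its Gaussian areas vanish in the large-scale limit, and one expects its entropy to be controlled by the boundary alone.

White~\cite{W2} found such a bound for boundaries that lie in horizontal hyperplanes, that is, hyperplanes orthogonal to the velocity. In this paper, we give a short proof of his theorem that uses only calculus on the fixed surface. Here is a typical case, in which $\omega_d$ is the volume of the $d$-dimensional unit ball.

\begin{theorem}[White]\label{convex-theorem}
Let $M$ be a compact $m$-dimensional translator in $\RR^{m+1}$. If $\partial M$ is a union of $k$ pieces, each contained in the boundary of a convex open subset of a horizontal hyperplane, then
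\[
  \entropy(M)\le k\left(1+\frac{m\omega_m}{\omega_{m-1}}\right).
\]
\end{theorem}

Entropy controls area ratios, and Hoffman, Mart\'in, and White~\cite[Theorem~3.4]{HMW} use the resulting area bound in their construction of translating annuli.

To state the general theorem, we need some notation. A {\bf translator} with velocity $V=v\ee_n$ is a submanifold $M$ of $\RR^n$ whose mean curvature vector is $H=V^\perp$. We take $M$ to be smooth with piecewise smooth boundary; see Remark~\ref{weak-remark} for weak solutions. A {\bf piece} of $\partial M$ is a submanifold of $\partial M$ of full dimension, possibly with boundary. Integrals over submanifolds are taken with respect to area.

For $p\in\RR^n$ and $s>0$, let
\[
  \rho_d(p,s)=(4\pi s)^{-d/2}\exp\left(-\frac{|p|^2}{4s}\right).
\]
The {\bf entropy}~\cite{CM} of a $d$-dimensional surface $S$ is
\[
  \entropy(S)=\sup_{c\in\RR^n,\ s>0}\ \int_{p\in S}\rho_d(p-c,s).
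\]
For an $(m-1)$-dimensional surface $\Sigma$, write $\Theta(\Sigma,q)$ for the {\bf density} of the cone over $\Sigma$ with vertex $q$. This is $1/\omega_m$ times the area, counted with multiplicity, of
\[
  \{r(p-q): p\in\Sigma,\ r>0\}\cap\BB(0,1).
\]
The {\bf maximal cone density} is $\mcd(\Sigma)=\sup_q\Theta(\Sigma,q)$.

The main theorem of~\cite{W2} (Theorem~3 there) is the following. The dimension and codimension are arbitrary.

\begin{theorem}[White]\label{main-theorem}
Let $M$ be a compact $m$-dimensional translator in $\RR^n$ with velocity $v\ee_n$. If $\partial M$ is a union of pieces $\Sigma_i$, each contained in a horizontal hyperplane, then
\[
  \entropy(M)\le\sum_i\bigl(\entropy(\Sigma_i)+\mcd(\Sigma_i)\bigr).
\]
\end{theorem}

White starts from the monotonicity inequality for Brakke flows with moving boundary~\cite[Theorem~18.3]{W1}. He bounds its boundary term by the Gaussian area of an auxiliary surface, traced out by rescaled copies of the boundary. He then estimates that area by a slicing inequality, proved with the area and coarea formulas, and finishes by counting, case by case, how often the auxiliary surface returns to each height.

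The proof below needs no flow, auxiliary surface, slicing, or counting. We apply the divergence theorem on $M$ to an explicit vectorfield and estimate the flux pointwise. The horizontal part of the flux is at most a cone density. The vertical part is at most the entropy of the boundary times a one-variable integral, which a single monotone substitution bounds by $1$. Sections~\ref{flux-section} and~\ref{translator-section} contain the entire proof of Theorem~\ref{main-theorem}. Section~\ref{convex-section} deduces Theorem~\ref{convex-theorem}, and Section~\ref{flat-section} extends White's result on vertical boundary pieces to tilted ones.

\begin{remark}
Several ingredients are borrowed. The identity~\eqref{identity} below is Huisken's computation, written in the frame of the translator. Colding and Minicozzi~\cite[\S7.2]{CM} varied the center and scale of a Gaussian on a fixed shrinker, and Guang~\cite[\S4]{Gua} used the path of centers and scales that we use to find the entropy of the grim reaper and of the bowl. Comparing a boundary flux with a cone density is familiar for minimal surfaces~\cite{EWW}. The ideas of accumulating the boundary term over all scales, and of separating horizontal from vertical contributions, are White's. The substitution in Lemma~\ref{line-lemma} is of the classical Cauchy--Schl\"omilch type. We do not reprove White's swept-area inequality for general flows, since the proof here does not need it.
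\end{remark}

\section{The Flux Inequality}\label{flux-section}

Let $M$ be a compact $m$-dimensional translator with velocity $V$, and let $\nu$ be the outward unit conormal along $\partial M$. Since $H=V^\perp$, the divergence theorem reads
\begin{equation}\label{divergence}
  \int_M\bigl(\Div_M X+V^\perp\cdot X\bigr)=\int_{\partial M}X\cdot\nu
\end{equation}
for every smooth vectorfield $X$ on $\RR^n$. For $s>0$, set
\[
  K_s(p)=\rho_m(p-sV,s),\qquad W_s(p)=\frac{p+sV}{2s}.
\]
For a piece $\Sigma$ of $\partial M$, define
\[
  \flux(\Sigma)=\int_0^\infty\!\!\int_\Sigma K_s\,|W_s\cdot\nu|\,ds.
\]

\begin{theorem}\label{flux-theorem}
For every $t>0$, we have $\int_M K_t\le\flux(\partial M)$.
\end{theorem}

\begin{proof}
Write $K=K_s$ and $W=W_s$. Differentiation gives
\[
  \nabla K=K\,(V-W),\qquad
  -\partial_sK=K\left(\frac m{2s}+(V-W)\cdot W\right),\qquad
  \Div_MW=\frac m{2s}.
\]
Hence, with $\top$ and $\perp$ denoting components tangent and normal to $M$,
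\begin{equation}\label{identity}
\begin{aligned}
  \Div_M(KW)+V^\perp\cdot KW
  &=K\left(\frac m{2s}+(V-W)^\top\cdot W+V^\perp\cdot W\right)\\
  &=-\partial_sK+K\,|W^\perp|^2.
\end{aligned}
\end{equation}
Thus, by~\eqref{divergence},
\[
  -\frac{d}{ds}\int_MK_s\le\int_{\partial M}K_s\,|W_s\cdot\nu|.
\]
Integrate over $t\le s<\infty$, noting that $\int_MK_s\le(4\pi s)^{-m/2}\area(M)\to0$ as $s\to\infty$.
\end{proof}

\begin{corollary}\label{entropy-corollary}
Suppose that $\partial M=\cup_i\Sigma_i$, and that $\flux(\Sigma_i)\le C_i$ for every choice of origin in $\RR^n$. Then $\entropy(M)\le\sum_iC_i$.
\end{corollary}

\begin{proof}
Given a center $c$ and a scale $t$, choose the origin so that $c=tV$. Then $\rho_m(p-c,t)=K_t(p)$, and Theorem~\ref{flux-theorem} applies.
\end{proof}

\section{Horizontal Boundaries}\label{translator-section}

By Corollary~\ref{entropy-corollary}, Theorem~\ref{main-theorem} is a consequence of the following estimate, whose last member does not depend on the origin.

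\begin{theorem}\label{horizontal-theorem}
Let $\Sigma$ be a piece of $\partial M$ in a horizontal hyperplane, and let $y$ be the point where that hyperplane meets the vertical axis. Then
\[
  \flux(\Sigma)\le\Theta(\Sigma,y)+\entropy(\Sigma)\le\mcd(\Sigma)+\entropy(\Sigma).
\]
\end{theorem}

\begin{proof}
For $p\in\Sigma$, let $x=p-y$, and let $x^N$ be the component of $x$ normal to $\Sigma$ at $p$. Since $x$ is horizontal and $y-sV$ is vertical,
\[
  K_s(p)=\rho_{m-1}(x,s)\,\rho_1(y-sV,s)\le\rho_m(x,s).
\]
Since $\nu$ is normal to $\Sigma$ and $|\nu|\le1$,
\[
  |W_s\cdot\nu|\le\frac{|x^N|}{2s}+\frac{|y+sV|}{2s}.
\]
Use the upper bound for $K_s$ with the first summand and the product formula with the second:
\begin{align*}
  \flux(\Sigma)\le{}&\int_\Sigma\int_0^\infty\rho_m(x,s)\,\frac{|x^N|}{2s}\,ds\\
  &+\int_0^\infty\left(\int_\Sigma\rho_{m-1}(x,s)\right)\rho_1(y-sV,s)\,\frac{|y+sV|}{2s}\,ds.
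\end{align*}
The first term is $\Theta(\Sigma,y)$ by Lemma~\ref{cone-lemma} below. In the second term, the factor in large parentheses is at most $\entropy(\Sigma)$, and the remaining integral is at most $1$ by Lemma~\ref{line-lemma}.
\end{proof}

\begin{lemma}\label{cone-lemma}
With $x$ and $x^N$ as above,
\[
  \int_\Sigma\int_0^\infty\rho_m(x,s)\,\frac{|x^N|}{2s}\,ds
  =\int_\Sigma\frac{|x^N|}{m\omega_m|x|^m}
  =\Theta(\Sigma,y).
\]
(The integrands are taken to be $0$ at $x=0$.)
\end{lemma}

\begin{proof}
The substitution $r=|x|/\sqrt s$ gives
\[
  \int_0^\infty\rho_m(x,s)\,\frac{ds}{2s}
  =\frac1{|x|^m}\int_0^\infty(4\pi)^{-m/2}e^{-r^2/4}r^{m-1}\,dr
  =\frac1{m\omega_m|x|^m},
\]
because the Gaussian has total mass $1$ on $\RR^m$. For the second equality in the lemma, integrate the area element $r^{m-1}|x^N|$ of the cone $(r,x)\mapsto rx$ over $0<r<1/|x|$, and divide by $\omega_m$.
\end{proof}

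\begin{lemma}\label{line-lemma}
For any vectors $a$ and $b$,
\[
  \int_0^\infty\rho_1(a-sb,s)\,\frac{|a+sb|}{2s}\,ds\le1.
\]
If $b=0$, the integral is at most $1/2$.
\end{lemma}

\begin{proof}
Let $z(s)=(s|b|-|a|)/\sqrt s$. By the triangle inequality,
\[
  \frac{|a-sb|}{\sqrt s}\ge|z(s)|,\qquad
  \frac{|a+sb|}{2s^{3/2}}\le\frac{|a|+s|b|}{2s^{3/2}}=z'(s).
\]
So the integrand is at most $(4\pi)^{-1/2}e^{-z^2/4}\,z'$, and the integral is at most
\[
  \int_{-\infty}^\infty(4\pi)^{-1/2}e^{-z^2/4}\,dz=1.
\]
If $b=0$, then $z\le0$, and only half of the last integral is needed.
\end{proof}

This completes the proof of Theorem~\ref{main-theorem}.

\begin{remark}\label{weak-remark}
We used only that $M$ has finite area and satisfies~\eqref{divergence}, where $\nu$ is normal to the boundary and $|\nu|\le1$. The proof therefore applies, unchanged, to immersed surfaces and to compactly supported varifolds with those properties.
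\end{remark}

\section{Convex Boundaries}\label{convex-section}

When $n=m+1$, the vertex $y$ in Theorem~\ref{horizontal-theorem} lies in the same $m$-plane as $\Sigma$. Hence Theorem~\ref{convex-theorem} follows from that theorem, Corollary~\ref{entropy-corollary}, and the next proposition. The entropy estimate in the proposition is the averaging argument behind Cauchy's surface area formula.

\begin{proposition}\label{convex-proposition}
Let $\Sigma$ be contained in the boundary of a convex open subset of an $m$-plane $P$. Then $\Theta(\Sigma,y)\le1$ for all $y\in P$, and
\[
  \entropy(\Sigma)\le\frac{m\omega_m}{\omega_{m-1}}.
\]
\end{proposition}

\begin{proof}
A line in $P$ crosses $\Sigma$ transversally at most twice. Thus the multiplicities of the cone along two opposite rays from $y$ almost always add up to at most $2$, and so $\Theta(\Sigma,y)\le1$.

Projecting the center of a Gaussian to $P$ can only increase its integral over $\Sigma$, so we may assume that $P=\RR^m$ and that the center is $0$. Let $N$ be a unit normal to $\Sigma$ in $P$, and let $u\in P$ be a unit vector. Orthogonal projection of $\Sigma$ to $P\cap u^\perp$ has Jacobian $|N\cdot u|$, is at most two-to-one where that Jacobian is nonzero, and does not increase $|x|$. Therefore
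\[
  \int_{x\in\Sigma}\rho_{m-1}(x,s)\,|N\cdot u|
  \le2\int_{P\cap u^\perp}\rho_{m-1}(\cdot,s)=2.
\]
Now average over $u$. The mean value of $|N\cdot u|$ is $2\omega_{m-1}/(m\omega_m)$.
\end{proof}

\section{Boundaries with Flat Pieces}\label{flat-section}

Call a piece of $\partial M$ {\bf flat} if it is a subset of an $(m-1)$-plane, and {\bf vertical flat} if, in addition, $\ee_n$ is parallel to that plane. The case $j=0$ of the following theorem is due to White~\cite[\S6]{W2}.

\begin{theorem}\label{flat-theorem}
Let $M$ be a compact $m$-dimensional translator in $\RR^n$ with velocity $V=v\ee_n$. Suppose that $\partial M$ is the union of pieces $\Sigma_1,\dots,\Sigma_k$ in horizontal hyperplanes, $\ell$ vertical flat pieces, and $j$ other flat pieces. Then
\[
  \entropy(M)\le\sum_{i=1}^k\bigl(\entropy(\Sigma_i)+\mcd(\Sigma_i)\bigr)+\frac\ell2+j.
\]
If $n=m+1$ and the $\Sigma_i$ are as in Theorem~\ref{convex-theorem}, the sum over $i$ may be replaced by $k(1+m\omega_m/\omega_{m-1})$.
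\end{theorem}

\begin{proof}
Let $\Sigma$ be a flat piece in the plane $L$. Let $a$ and $b$ be the components of $p\in L$ and of $V$ normal to $L$. Note that $a$ does not depend on $p$. Then
\[
  \int_\Sigma K_s\le\int_LK_s=\rho_1(a-sb,s),
  \qquad
  |W_s\cdot\nu|\le\frac{|a+sb|}{2s}.
\]
By Lemma~\ref{line-lemma}, $\flux(\Sigma)\le1$. If $\Sigma$ is vertical, then $b=0$ and $\flux(\Sigma)\le1/2$. The horizontal pieces are handled by Theorem~\ref{horizontal-theorem} and Proposition~\ref{convex-proposition}. Now apply Corollary~\ref{entropy-corollary}.
\end{proof}

For instance, a compact translating surface bounded by a polygon with $j$ sides has entropy at most $j$, however the polygon is placed in $\RR^n$.

\end{document}
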